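\documentclass{article}
\usepackage[a4paper,textwidth=15cm,textheight=21.5cm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Bry}{\operatorname{Bry}}
\newcommand{\dimH}{\dim_{\mathcal H}}

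\begin{document}
\title{Curvature Decay along the Worldlines of Ancient Ricci Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the behavior of an ancient Ricci flow at a fixed point as time tends to $-\infty$. For a complete flow with bounded curvature on compact time intervals, we prove that at almost every point the integral of the scalar curvature over $[-\tau,0]$ is at most $(\frac n2+o(1))\log\tau$. No curvature sign or noncollapsing is assumed, and the constant is sharp. If the sectional curvature is bounded and nonnegative, the points at which this integral is not $O(\log\tau)$ form a set of Hausdorff codimension at least two, and at least three for $\kappa$-solutions. If the tangent flows at infinity are smooth with uniformly bounded scalar curvature, the remaining points form an open set diffeomorphic to each tangent flow, and the blow-downs based at any of them subconverge to a tangent flow. In particular, Perelman's asymptotic shrinker can be obtained with a fixed base point in every dimension.
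\end{abstract}

\section{Introduction}
A Ricci flow on a manifold $M^n$ is a family of metrics solving
$$\p_t g(t)=-2\Ric_{g(t)}.$$
It is \emph{ancient} if it is defined for all $t\in(-\infty,0]$. Ancient flows appear when one magnifies a singularity, and much of what is known about singularities comes from their behavior as $t\to-\infty$.

Hamilton \cite{Ham95} called an ancient flow \emph{Type I} if $|t||\Rm|$ is bounded on spacetime, and \emph{Type II} otherwise. This distinction only sees the most curved points. Perelman \cite[\S11.2]{Per02} proved that every $\kappa$-solution, even one of Type II, has parabolic blow-downs that converge to a shrinking soliton, its \emph{asymptotic shrinker}. Here a $\kappa$-solution is a complete, nonflat, $\kappa$-noncollapsed ancient flow with bounded nonnegative curvature operator. Bamler \cite{Bam20b} extended this to all ancient flows with bounded entropy. The resulting \emph{tangent flows at infinity} may be singular.

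In both constructions the base point changes with the scale. As Kleiner--Lott point out in \cite[\S6]{KL17}, the limit therefore gives no immediate information along the \emph{worldline} $\{x\}\times(-\infty,0]$ of a given point $x$. Worldlines can indeed behave differently from one another. On the Bryant soliton $\Bry^n$, the curvature is constant along the worldline of the tip and decays like $|t|^{-1}$ along all the others. This leads to the following question.

\begin{question}\label{question}
Along which worldlines of an ancient Ricci flow does the curvature decay at the Type I rate, and along which does the flow blow down to its asymptotic shrinker? How large can the set of exceptions be?
\end{question}

To our knowledge this has not been stated as a formal conjecture, but several special cases have been treated. For noncollapsed flows that are globally of Type I, any fixed base point may be used, by work of Naber \cite{Nab10} and Cao--Zhang \cite{CZ11}. In dimension three, Kleiner--Lott \cite[Theorem~6.1]{KL17} proved that necks in noncompact $\kappa$-solutions are stable backward along worldlines. Li--Zhang \cite{LZ22} used this stability for necks $\sph^{n-1}\times\R$ in higher dimensions.

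Among steady solitons, Lai \cite{Lai25} showed that the curvature of a three-dimensional flying wing decays away from two integral curves of the soliton field. For a class of noncollapsed four-dimensional steady solitons with nonnegative sectional curvature, Hebbar--\v{S}e\v{s}um \cite{HS26} identified two such edges as well. They also proved that $|t|R\to1$ along the worldlines that enter a region close enough to $\sph^2\times\R^2$.

Most recently, Bamler--Lai \cite[\S1.3]{BL26} proved, with no curvature sign, that if a tangent flow at infinity is a round cylinder, then there \emph{exists} a worldline along which the blow-downs converge to it. We know of no earlier result on the size of the exceptional set in arbitrary dimension, and of none that applies to a general ancient flow. The purpose of this paper is to provide both.

\begin{remark}
Buzano--Di Matteo \cite{BD26} also divide the points of an ancient flow into Type I and Type II. Their definition uses two-sided parabolic neighborhoods, and in their sense every point of a nonflat steady soliton is of Type II. Here we look at the curvature on the worldline itself.
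\end{remark}

\subsection{Setting}\label{subsec:setting}
Let $(M^n,g(t))_{t\le0}$, $n\ge2$, be an ancient Ricci flow on a connected manifold. We use the backward time $\tau=-t$. We write $g_\tau=g(-\tau)$, and $d_\tau$, $dV_\tau$, $R(x,\tau)$ for its distance, volume form and scalar curvature. We fix $p\in M$. Let $\ell(x,\tau)$ be Perelman's reduced distance from $(p,0)$, let $(4\pi\tau)^{-n/2}e^{-f(x,\tau)}$ be the conjugate heat kernel based at $(p,0)$, and let $\cN(\tau)$ be its Nash entropy.

\medskip
\noindent\textbf{Assumptions.} The first assumption is always in force. The others are used only where stated.
\begin{enumerate}[label=({\bf A\arabic*}),ref=A\arabic*]
\item\label{A1} The time slices are complete, and the curvature is bounded on compact time intervals.
\item\label{A2} $\Ric\ge0$, and the curvature is bounded on $M\times(-\infty,0]$.
\item\label{A3} $n\ge3$ and $R>0$. The sectional curvature is bounded and nonnegative, the time slices are $\kappa$-noncollapsed on all scales, and the trace Harnack inequality holds:
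$$\p_tR+2\langle\nabla R,V\rangle+2\Ric(V,V)\ge0\qquad\text{for all tangent vectors }V.$$
\item\label{A4} $\cN$ is bounded below, and there is $\Lambda\ge0$ such that every tangent flow at infinity is smooth, with scalar curvature at most $\Lambda$ at time $-1$.
\end{enumerate}
We use (\ref{A4}) in the following form; see \cite[Theorem~2.40]{Bam20b} and \cite[Appendix~A]{Bam21}. Every sequence $\tau_i\to\infty$ has a subsequence for which there are a complete shrinker $(S,h,\varphi)$, with $\Ric_h+\nabla^2\varphi=\frac12h$ and $R_h\le\Lambda$, and embeddings $\psi_i$ of an exhaustion of $S$ into $M$, such that
\begin{equation}\label{eq:tangent}
\tau_i^{-1}\psi_i^*g(\tau_it)\to h(t),\qquad f(\psi_i(\cdot),\tau_i)\to\varphi
\end{equation}
smoothly on compact sets. Here $h(t)$, $t<0$, is the self-similar flow with $h(-1)=h$.

\medskip
\noindent Flows satisfying (\ref{A4}) include:
\begin{enumerate}
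\item all $\kappa$-solutions, which also satisfy (\ref{A3}) (see Section~\ref{sec:applications});
\item flows with bounded entropy that have a round cylinder as one tangent flow at infinity \cite{BL26};
\item four-dimensional steady solitons that have bounded curvature and entropy and are not Ricci-flat \cite{BCDMZ22}.
\end{enumerate}
The following quantity measures the curvature accumulated along a worldline.

\begin{definition}
For $x\in M$ and $\tau\ge0$, set
$$I(x,\tau):=\int_0^\tau R(x,s)\,ds.$$
The \emph{exceptional set} of the flow is
$$E:=\Big\{x\in M:\ \limsup_{\tau\to\infty}\frac{I(x,\tau)}{\log\tau}=\infty\Big\}.$$
\end{definition}
Thus $x\notin E$ exactly when $\tau R(x,\tau)$ is bounded on average with respect to $d\tau/\tau$.

\subsection{Main Results}
Our first theorem says that every ancient flow is of Type I in this averaged sense along almost every worldline.

\begin{theorem}\label{thm:ae}
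Assume \textup{(\ref{A1})}. There is a set $G\subset M$ of full measure with the following properties.
\begin{enumerate}
\item For every $x\in G$ there is a constant $C(x)$ such that
$$I(x,\tau)\le\frac n2\log\tau+(n+2)\log\log\tau+C(x)\qquad\text{for all }\tau\ge e.$$
\item For every $x\in G$,
$$\limsup_{\tau\to\infty}\frac1{\log\tau}\int_1^\tau\ell(x,s)\,\frac{ds}s\le\frac n2.$$
\item For all $x,y\in G$, we have $d_\tau(x,y)\le6\sqrt{n\,\tau\log\tau}$ for all large $\tau$.
\end{enumerate}
\end{theorem}
The constant $n/2$ in (1) is attained by the round sphere. Perelman's moving base points are chosen so that $\ell\le n/2$, and (2) says that almost every fixed point has this property on average. Part (3) is a distance distortion estimate that needs no uniform curvature bound. It fails at the tip of the Bryant soliton, which separates from every other point at linear speed.

When the Ricci curvature is nonnegative, the exceptional set is much smaller than a general null set. Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $\Ric$, and put
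$$E_j:=\Big\{x\in M:\ \limsup_{\tau\to\infty}\frac1{\log\tau}\int_0^\tau\mu_j(x,s)\,ds=\infty\Big\}.$$
We write $\dimH$ for Hausdorff dimension with respect to $g(0)$.

\begin{theorem}\label{thm:dim}
Assume \textup{(\ref{A1})} and \textup{(\ref{A2})}. Then $E=E_1$, and
$$\dimH E_j\le n-j\qquad\text{for }1\le j\le n.$$
If the sectional curvature is nonnegative, then $E=E_2$, so that $\dimH E\le n-2$.
\end{theorem}
Noncollapsing gains one more dimension.

\begin{theorem}\label{thm:codim3}
Assume \textup{(\ref{A1})} and \textup{(\ref{A3})}. Then $E=E_3$, so that $\dimH E\le n-3$.
\end{theorem}
These bounds are sharp for every $j\ge2$. On $\Bry^j\times\R^{n-j}$, where $\Bry^2$ denotes the cigar, the set $E_j$ contains $\{\text{tip}\}\times\R^{n-j}$.

When the tangent flows are smooth, the averaged bound becomes a pointwise one, and we can identify the complement of $E$.

\begin{theorem}\label{thm:open}
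Assume \textup{(\ref{A1})} and \textup{(\ref{A4})}. Then $E$ is a closed set of measure zero, and the following hold.
\begin{enumerate}
\item If $x\notin E$, then $\sup_\tau\tau|\Rm|(x,\tau)<\infty$. For every sequence $\tau_i\to\infty$, the pointed flows $(M,\tau_i^{-1}g(\tau_it),x)$ subconverge smoothly to a tangent flow at infinity.
\item If $x\in E$, then $\ell(x,\tau)\to\infty$ and $I(x,\tau)/\log\tau\to\infty$ as $\tau\to\infty$.
\item $M\setminus E$ is diffeomorphic to the underlying manifold $S$ of every tangent flow at infinity.
\end{enumerate}
\end{theorem}
So the flow contains its tangent flow as an open dense subset. In the cylindrical case, this improves the existence of one good worldline in \cite{BL26} to an open set of full measure. Together, the last two theorems answer Question~\ref{question} for $\kappa$-solutions of any dimension.

\begin{corollary}\label{cor:kappa}
Let $(M^n,g(t))$, $n\ge3$, be a $\kappa$-solution. Then $E$ is closed, $\dimH E\le n-3$, and $M\setminus E$ is diffeomorphic to the asymptotic shrinker. There is an integer $m\ge2$ such that, for every $x\notin E$, the blow-downs based at $x$ subconverge to the asymptotic shrinker and
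$$\lim_{\tau\to\infty}\tau R(x,\tau)=\frac m2.$$
\end{corollary}
For a steady soliton, the worldlines are the integral curves of the soliton field. The next corollary bounds the size of the edges in every dimension, with or without collapsing.

\begin{corollary}\label{cor:steady}
Let $(M^n,g,F)$ be a complete nonflat steady soliton, $\Ric+\nabla^2F=0$, with nonnegative sectional curvature. Let $\Phi_t$ be the flow of $\nabla F$. There is a union $E$ of integral curves, with $\dimH E\le n-2$, such that
$$R(\Phi_{-\tau}(x))\le C(x)\,\frac{\log\tau}{\tau}\qquad\text{for all }x\notin E\text{ and }\tau\ge e.$$
If $n\ge3$ and the soliton is $\kappa$-noncollapsed, then $\dimH E\le n-3$.
\end{corollary}

\begin{remark}
Without (\ref{A4}), our answer to Question~\ref{question} is in the averaged form only. In particular, we do not know whether the factor $\log\tau$ in Corollary~\ref{cor:steady} can be removed. We also do not know whether the bound for $E_1$ in Theorem~\ref{thm:dim} is attained.
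\end{remark}

\subsection{Outline of the paper}
In Section~\ref{sec:prelim} we state the results of Perelman and Bamler that we need, and we restrict them to a worldline.

In Section~\ref{sec:ae} we prove Theorem~\ref{thm:ae}. Curvature along a worldline has two effects on the integrand of the reduced volume. It expands the volume element, and it raises the upper bound for $\ell$ given by the constant curve. The first effect is at least twice the second, so large curvature cannot persist on a set of positive measure.

Section~\ref{sec:dim} contains the proof of Theorem~\ref{thm:dim}. We regard $E_j$ as a set of near-critical values of the identity map $(M,g_\tau)\to(M,g_0)$, in the spirit of Yomdin's quantitative Sard theorem \cite{Yom83}. The covering argument is a version of the one that Douady--Oesterl\'e \cite{DO80} used for attractors. In Section~\ref{sec:noncollapsed} we deduce Theorem~\ref{thm:codim3} from a pointwise inequality for the third Ricci eigenvalue.

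In Section~\ref{sec:stability} we show that sublevel sets of $f$ trap worldlines backward in time. This plays the role of the neck stability of \cite{KL17}, and it yields Theorem~\ref{thm:open}. The corollaries are proved in Section~\ref{sec:applications}, and the appendix contains an elementary estimate for the exponential map.

\section{Preliminaries}\label{sec:prelim}
Throughout the paper we assume (\ref{A1}). The scalar curvature of a complete ancient flow is nonnegative \cite{Che09}, so $I(x,\cdot)$ is nonnegative and nondecreasing. Since $\p_\tau g_\tau=2\Ric$, we have
\begin{equation}\label{eq:volume}
dV_\tau=e^{I(\cdot,\tau)}\,dV_0.
\end{equation}
Recall that
$$\ell(x,\tau)=\frac1{2\sqrt\tau}\inf_\gamma\int_0^\tau\sqrt s\,\big(R(\gamma(s),s)+|\gamma'(s)|^2_{g_s}\big)\,ds,$$
where $\gamma(0)=p$ and $\gamma(\tau)=x$. This function is continuous and nonnegative. We will use the following known facts.

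\begin{lemma}\label{lem:known}
The following hold for all $\tau>0$.
\begin{enumerate}[(i)]
\item \textup{(Reduced volume; \cite[\S7]{Per02}, \cite{KL08})}
$$\int_M e^{-\ell(\cdot,\tau)}\,dV_\tau\le(4\pi\tau)^{n/2}.$$
\item \textup{(Harnack inequality; \cite[\S9]{Per02}, \cite{CTY11})} We have $f\le\ell$, and
\begin{equation}\label{eq:harnack}
\tau\big(2\Delta f-|\nabla f|^2+R\big)+f-n\le0.
\end{equation}
\item \textup{(Gaussian bound; \cite[Proposition~5.2, Theorem~7.2]{Bam20a}, \cite[Appendix~A]{Bam21})} There is a point $z_\tau\in M$ such that
\begin{equation}\label{eq:gauss}
f(y,\tau)\ge\frac{d_\tau(y,z_\tau)^2}{9\tau}+\cN(\tau)-C(n)\qquad\text{for all }y\in M.
\end{equation}
Moreover, $\cN(\tau)\ge\cN(1)-\frac n2\log\tau$ if $\tau\ge1$.
\end{enumerate}
\end{lemma}
The next lemma records what these notions give along a single worldline.

\begin{lemma}
For all $x\in M$ and $\tau\ge1$,
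\begin{align}
\ell(x,\tau)&\le\frac{\ell(x,1)}{\sqrt\tau}+\frac1{2\sqrt\tau}\int_1^\tau\sqrt s\,R(x,s)\,ds,\label{eq:ell}\\
\int_1^\tau\ell(x,s)\,\frac{ds}s&\le2\ell(x,1)+I(x,\tau),\label{eq:ellavg}\\
2\tau\,\p_\tau f(x,\tau)&\le\tau R(x,\tau)-f(x,\tau).\label{eq:fode}
\end{align}
\end{lemma}
\begin{proof}
To obtain \eqref{eq:ell}, extend a curve from $(p,0)$ to $(x,1)$ by the constant curve at $x$. Now divide \eqref{eq:ell} by $\tau$ and integrate. Since $\int_s^\infty\frac12u^{-3/2}\,du=s^{-1/2}$, Fubini's theorem gives \eqref{eq:ellavg}. Finally, the conjugate heat equation reads
$$\p_\tau f=\Delta f-|\nabla f|^2+R-\frac n{2\tau}.$$
Eliminating $\Delta f$ with \eqref{eq:harnack}, we get $2\tau\p_\tau f\le\tau R-\tau|\nabla f|^2-f$, which implies \eqref{eq:fode}.
\end{proof}

\section{Scalar curvature along almost every worldline}\label{sec:ae}
In this section we assume only (\ref{A1}). Theorem~\ref{thm:ae} will follow from an exponential integrability estimate for $I$.

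\begin{proposition}\label{prop:exp}
For all $\tau\ge1$ and $\varepsilon\in(0,\frac12]$,
$$\int_M\exp\big((1-\varepsilon)I(x,\tau)-\ell(x,1)\big)\,dV_0(x)\le\Big(\frac{\pi\tau}{\varepsilon^2}\Big)^{n/2}.$$
\end{proposition}
\begin{proof}
Set $T:=\tau/(4\varepsilon^2)\ge\tau$. The weight $\sqrt s/(2\sqrt T)$ is at most $\varepsilon$ for $s\le\tau$, and at most $\frac12$ for $\tau\le s\le T$. Since $R\ge0$, inequality \eqref{eq:ell} gives
$$\ell(x,T)\le\ell(x,1)+\varepsilon I(x,\tau)+\tfrac12\big(I(x,T)-I(x,\tau)\big).$$
As $I(x,T)\ge I(x,\tau)$, it follows that
$$I(x,T)-\ell(x,T)\ge(1-\varepsilon)I(x,\tau)-\ell(x,1).$$
By \eqref{eq:volume} and Lemma~\ref{lem:known}(i),
$$\int_Me^{I(\cdot,T)-\ell(\cdot,T)}\,dV_0=\int_Me^{-\ell(\cdot,T)}\,dV_T\le(4\pi T)^{n/2}=\Big(\frac{\pi\tau}{\varepsilon^2}\Big)^{n/2}.$$
The last two displays prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:ae}}]
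For integers $i\ge2$, define
$$u_i(x):=i^{-n-2}\,e^{-ni/2}\exp\big((1-\tfrac1i)I(x,e^i)-\ell(x,1)\big).$$
Proposition~\ref{prop:exp}, with $\tau=e^i$ and $\varepsilon=1/i$, gives $\int_Mu_i\,dV_0\le\pi^{n/2}i^{-2}$. Hence $\sum_iu_i$ is integrable, and the set $G:=\{x:\sup_iu_i(x)<\infty\}$ has full measure.

(1) Let $x\in G$. Then
$$(1-\tfrac1i)I(x,e^i)\le\tfrac n2\,i+(n+2)\log i+C(x)\qquad\text{for all }i\ge2.$$
In particular $I(x,e^i)/i$ is bounded, so we may drop the factor $1-\frac1i$ after enlarging $C(x)$. Given $\tau\ge e$, choose $i\ge2$ with $e^{i-1}\le\tau<e^i$. Then $I(x,\tau)\le I(x,e^i)$ and $i\le\log\tau+1\le2\log\tau$. This proves (1).

(2) This follows from (1) and \eqref{eq:ellavg}.

(3) Let $x\in G$. By \eqref{eq:ell} and (1),
$$f(x,\tau)\le\ell(x,\tau)\le\ell(x,1)+\tfrac12I(x,\tau)\le\big(\tfrac n4+o(1)\big)\log\tau.$$
Lemma~\ref{lem:known}(iii) then gives
$$d_\tau(x,z_\tau)^2\le9\tau\big(\tfrac n4+\tfrac n2+o(1)\big)\log\tau.$$
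The same bound holds for $y\in G$. Therefore $d_\tau(x,y)\le(\sqrt{27}+o(1))\sqrt{n\tau\log\tau}$, and $\sqrt{27}<6$.
\end{proof}

\begin{remark}
Suppose that $\cN$ is bounded below, but allow the tangent flows to be singular. Let $x\in G$ and $A>0$. By (2), the scales $\tau$ with $\ell(x,\tau)>A$ have upper density at most $n/(2A)$ with respect to $d\tau/\tau$. At all other scales, \eqref{eq:gauss} places $x$ within distance $C(A)\sqrt\tau$ of the center $z_\tau$ of the conjugate heat kernel.
\end{remark}

\section{Dimension of the exceptional set}\label{sec:dim}
Throughout this section we assume (\ref{A1}) and (\ref{A2}). By Shi's estimates, there is a constant $K$ with $|\Rm|+|\nabla\Ric|\le K$ on $M\times(-\infty,0]$. Since $\Ric\ge0$,
\begin{equation}\label{eq:mono}
g_s\le g_{s'}\qquad\text{for }0\le s\le s'.
\end{equation}
Hamilton's distance distortion estimate (\cite[\S17]{Ham95}, \cite[Lemma~8.3]{Per02}) gives
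\begin{equation}\label{eq:distortion}
d_\tau(x,y)\le d_0(x,y)+C(n,K)\,\tau.
\end{equation}
We fix $j\in\{1,\dots,n\}$ and set $m:=n-j$.

The first lemma shows that if $\mu_j$ is large over a time interval, then the flow compresses a small set onto a neighborhood of an $m$-dimensional disc.

\begin{lemma}\label{lem:step}
There is $\tau_0=\tau_0(n,K)$ with the following property. Let $\tau\ge\tau_0$ and $0\le s\le s'\le\tau$. Let $X\subset M$ have $g_{s'}$-diameter at most $r$, where $0<r\le\tau^{-3}$. Suppose that some $y\in X$ satisfies
$$\int_s^{s'}\mu_j(y,\sigma)\,d\sigma\ge n\log\tau.$$
Then $X$ is a union of at most $(3\tau)^m$ subsets of $g_s$-diameter at most $(n+3)r/\tau$.
\end{lemma}
\begin{proof}
Choose a $g_{s'}$-orthonormal basis $e_1,\dots,e_n$ of $T_yM$ that is orthogonal for $g_s$. Order it so that the numbers $\alpha_k:=|e_k|_{g_s}$ are nonincreasing. By \eqref{eq:mono}, $\alpha_1\le1$.

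Let $P$ be the span of $e_1,\dots,e_{m+1}$. The trace of $\Ric$ over $P$ is at least the sum of its $m+1$ smallest eigenvalues. Hence
$$\frac d{d\sigma}\log|e_1\wedge\dots\wedge e_{m+1}|_{g_\sigma}=\operatorname{tr}_P\Ric\ge\mu_j+\dots+\mu_n\ge\mu_j.$$
Integrating over $[s,s']$, we obtain
$$\alpha_{m+1}^{m+1}\le\alpha_1\cdots\alpha_{m+1}\le\tau^{-n}\le\tau^{-(m+1)}.$$
Thus $\alpha_k\le1/\tau$ for all $k\ge m+1$.

Let $\exp$ be the exponential map of $g_{s'}$ at $y$. For each $z\in X$, choose $v_z=\sum_kv_z^ke_k$ with $\exp(v_z)=z$ and $|v_z|_{g_{s'}}\le r$. Divide $[-r,r]$ into at most $3\tau$ intervals of length at most $r/\tau$. Group the points of $X$ according to the intervals that contain $v_z^1,\dots,v_z^m$. There are at most $(3\tau)^m$ groups. If $z$ and $z'$ are in the same group, then
$$|v_z-v_{z'}|^2_{g_s}\le m\frac{r^2}{\tau^2}+\frac{(2r)^2}{\tau^2}\le(n+2)^2\frac{r^2}{\tau^2}.$$
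Lemma~\ref{lem:linear} now gives $d_s(z,z')\le(n+2)r/\tau+C\tau r^2$, with $C=C(n,K)$. Since $r\le\tau^{-3}$, the last term is at most $r/\tau$ once $\tau_0$ is large.
\end{proof}

We now iterate this lemma a fixed number of times.

\begin{proposition}\label{prop:cover}
Let $Q\subset M$ be compact and let $N\ge1$ be an integer. There is a constant $C$ such that, for all large $\tau$, the set
$$Q_\tau:=\Big\{x\in Q:\ \int_0^\tau\mu_j(x,\sigma)\,d\sigma\ge N(n+1)\log\tau\Big\}$$
is covered by at most $C\tau^{4n+mN}$ sets of $g_0$-diameter at most $C\tau^{-N}$.
\end{proposition}
\begin{proof}
In this proof, $C$ may depend on $n$, $K$, $N$ and $Q$, but not on $\tau$. By \eqref{eq:distortion}, $Q$ lies in a $g_\tau$-ball of radius $C\tau$. By the Bishop--Gromov inequality, it is therefore covered by at most $C\tau^{4n}$ sets of $g_\tau$-diameter at most $\tau^{-3}$.

Let $X$ be one of these sets, and suppose that it contains a point $x\in Q_\tau$. Choose times $\tau=s_0>s_1>\dots>s_N\ge0$ with
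$$\int_{s_{i+1}}^{s_i}\mu_j(x,\sigma)\,d\sigma=(n+1)\log\tau\qquad\text{for }0\le i<N.$$
Let $y\in X$. By \eqref{eq:mono}, $d_\sigma(x,y)\le\tau^{-3}$ for all $\sigma\le\tau$. The function $\mu_j(\cdot,\sigma)$ is $K$-Lipschitz with respect to $d_\sigma$. Hence, for large $\tau$,
\begin{equation}\label{eq:ally}
\int_{s_{i+1}}^{s_i}\mu_j(y,\sigma)\,d\sigma\ge(n+1)\log\tau-K\tau^{-2}\ge n\log\tau.
\end{equation}

Set $r_i:=((n+3)/\tau)^i\,\tau^{-3}$, so that $r_i\le\tau^{-3}$ for large $\tau$. We claim that, for $0\le i\le N$, the set $X$ is a union of at most $(3\tau)^{mi}$ subsets of $g_{s_i}$-diameter at most $r_i$. This is clear for $i=0$. To pass from $i$ to $i+1$, apply Lemma~\ref{lem:step} on $[s_{i+1},s_i]$ to each nonempty subset. Its hypothesis holds by \eqref{eq:ally}, which is valid at every point of $X$.

Taking $i=N$ and using $g_0\le g_{s_N}$ completes the proof.
\end{proof}

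\begin{proof}[Proof of Theorem \textup{\ref{thm:dim}}]
Fix a compact set $Q$, an integer $N\ge1$ and a number $d>m+4n/N$. Let $x\in E_j\cap Q$. The integral defining $Q_\tau$ is nondecreasing in $\tau$, and $\log(2\tau)/\log\tau\to1$. Hence $x\in Q_{2^i}$ for infinitely many $i$. Thus, for every large $i_0$,
$$E_j\cap Q\subset\bigcup_{i\ge i_0}Q_{2^i}.$$
By Proposition~\ref{prop:cover}, this union has a cover by sets of diameter at most $C2^{-Ni_0}$ for which the sum of the $d$-th powers of the diameters is at most
$$C\sum_{i\ge i_0}2^{\,i(4n+mN-dN)}.$$
The exponent is negative, so this sum tends to zero as $i_0\to\infty$. Therefore $\mathcal H^d(E_j\cap Q)=0$. Since $N$ and $Q$ were arbitrary, $\dimH E_j\le m=n-j$.

The equality $E=E_1$ follows from $\mu_1\le R\le n\mu_1$. If the sectional curvature is nonnegative, then $\mu_1\le R/2$. Consequently $\mu_2\le R\le2(n-1)\mu_2$, and $E=E_2$.
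\end{proof}

\section{The noncollapsed case}\label{sec:noncollapsed}
In this section we assume (\ref{A1}) and (\ref{A3}). Note that (\ref{A3}) implies (\ref{A2}).

We use Perelman's compactness theorem \cite[\S11.7]{Per02}, in the form proved for nonnegative sectional curvature in the appendix of \cite{CMZ25b}. It states that, for any points $(x_i,t_i)$, the flows rescaled so that $R=1$ at $(x_i,t_i)$ subconverge smoothly to a complete pointed flow on $(-\infty,0]$. The limit has nonnegative sectional curvature, is $\kappa$-noncollapsed, and satisfies the trace Harnack inequality. We do not need its curvature to be bounded.

The next lemma says that where the third Ricci eigenvalue is small, the curvature must be decreasing backward in time at a definite rate.

\begin{lemma}\label{lem:third}
There are constants $c,C>0$ such that, on $M\times(-\infty,0]$,
$$0\le\p_tR\le CR^2\qquad\text{and}\qquad\mu_3+\frac{\p_tR}R\ge cR.$$
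\end{lemma}
\begin{proof}
The Harnack inequality with $V=0$ gives $\p_tR\ge0$. The compactness theorem gives $\p_tR\le CR^2$.

Suppose that the last inequality holds for no $c>0$. Then there are points at which the nonnegative, scale-invariant quantities $\mu_3/R$ and $\p_tR/R^2$ both tend to zero. By compactness we obtain a limit flow $(M_\infty,g_\infty(t))_{t\le0}$ and a point $x_\infty$ such that
$$R=1,\qquad\mu_3=0,\qquad\p_tR=0\qquad\text{at }x_\infty\text{ at time }0.$$

We first split the limit. In an evolving orthonormal frame, $(\p_t-\Delta)R_{ab}=2R_{acbd}R_{cd}$. The right-hand side is a nonnegative quadratic form, because the sectional curvature is nonnegative. By Hamilton's strong maximum principle \cite[\S8]{Ham86}, $\Ric$ has rank at most two everywhere, and $R>0$ on $M_\infty\times(-\delta,0]$ for some $\delta>0$. Since $\mu_1\le R/2$, the rank is exactly two on this time interval. The same principle shows that the kernel of $\Ric$ is parallel and independent of time there. Hence, for $t\in(-\delta,0]$, the universal cover splits as $\Sigma^2\times\R^{n-2}$, where $\Sigma$ is a complete Ricci flow with $R>0$.

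On $\Sigma$, set $L:=\log R$ and $H:=\p_tL-|\nabla L|^2$. The trace Harnack inequality with $V=-\nabla L$ gives $H\ge0$. By \cite{Ham88},
$$\p_tH=\Delta H+2\langle\nabla L,\nabla H\rangle+2\big|\nabla^2L+\tfrac R2g\big|^2.$$
At the base point we have $H\le\p_tL=0$. The strong maximum principle forces $H\equiv0$, and hence $\Ric+\nabla^2L=0$. So $\Sigma$ is a complete nonflat steady gradient soliton, that is, the cigar \cite[Theorem~3.11]{Cho23}.

The product of the cigar with $\R^{n-2}$ is not $\kappa$-noncollapsed on all scales, whereas this property passes from $M_\infty$ to its universal cover. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:codim3}}]
Fix $x\in M$. By Lemma~\ref{lem:third}, $\p_\tau(1/R)\le C$, so that
$$\frac{R(x,0)}{R(x,\tau)}\le1+C\tau R(x,0).$$
Integrating the second inequality of Lemma~\ref{lem:third} along the worldline, we find
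$$c\,I(x,\tau)\le\int_0^\tau\mu_3(x,s)\,ds+\log\frac{R(x,0)}{R(x,\tau)}\le\int_0^\tau\mu_3(x,s)\,ds+\log\big(1+C\tau R(x,0)\big).$$
The last term is $O(\log\tau)$, so $E\subset E_3$. The reverse inclusion follows from $\mu_3\le R$. Theorem~\ref{thm:dim} now gives $\dimH E\le n-3$.
\end{proof}

\section{Stability of the central region}\label{sec:stability}
We now assume (\ref{A1}) and (\ref{A4}), with no sign condition on the curvature. The goal of this section is to prove Theorem~\ref{thm:open}.

Let $(S,h,\varphi)$ be a tangent flow. Inequality \eqref{eq:harnack} passes to the limit in \eqref{eq:tangent}. Combining it with $\Delta\varphi=\frac n2-R_h$, we get
\begin{equation}\label{eq:phi}
|\nabla\varphi|^2\ge\varphi-R_h\ge\varphi-\Lambda.
\end{equation}
The function $\varphi$ is proper and bounded below \cite{CZ10}. We first transfer these bounds to the sublevel sets of $f$.

\begin{lemma}\label{lem:sublevel}
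Let $b\in\R$.
\begin{enumerate}
\item For each $\tau>0$, the set $\{f(\cdot,\tau)\le b\}$ is compact.
\item If \eqref{eq:tangent} holds along $\tau_i$, then there is a compact set $B\subset S$ with $\{f(\cdot,\tau_i)\le b\}\subset\psi_i(B)$ for all large $i$.
\item There are $\tau_b\ge1$ and $C_b$ such that, for $\tau\ge\tau_b$, the following hold on $\{f(\cdot,\tau)\le b\}$:
$$\tau R\le\Lambda+1,\qquad\tau|\nabla f|^2\ge f-\Lambda-1,\qquad\tau|\Rm|\le C_b.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This follows from \eqref{eq:gauss} and completeness.

(2) Fix $q\in S$. The numbers $f(\psi_i(q),\tau_i)$ are bounded, and $\cN$ is bounded below. By \eqref{eq:gauss} and the triangle inequality, there is $D$ such that $\{f(\cdot,\tau_i)\le b\}$ lies within $g_{\tau_i}$-distance $D\sqrt{\tau_i}$ of $\psi_i(q)$. Since $S$ is complete, we may take $B$ to be the closed $h$-ball of radius $2D$ about $q$.

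(3) Suppose not. Then there are $\tau_i\to\infty$ and points $y_i$ with $f(y_i,\tau_i)\le b$ at which either one of the first two inequalities fails or $\tau_i|\Rm|\ge i$. Pass to a subsequence along which \eqref{eq:tangent} holds. By (2), we may assume that $\psi_i^{-1}(y_i)\to y\in S$. Then $\tau_i|\Rm|(y_i,\tau_i)$ converges. Moreover, by \eqref{eq:phi},
$$\tau_iR(y_i,\tau_i)\to R_h(y)\le\Lambda,\qquad(\tau_i|\nabla f|^2-f)(y_i,\tau_i)\to(|\nabla\varphi|^2-\varphi)(y)\ge-\Lambda.$$
This contradicts the choice of $y_i$.
\end{proof}

Set $a:=\Lambda+2$. The next proposition says that a worldline which comes close to the center at one large scale remains there at all larger scales.

\begin{proposition}\label{prop:trap}
Let $b\ge a$ and $\sigma\ge\tau_b$. If $f(x,\sigma)\le b$, then
$$f(x,\tau)\le\Lambda+1+(b-\Lambda-1)\sqrt{\sigma/\tau}\qquad\text{for all }\tau\ge\sigma.$$
\end{proposition}
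\begin{proof}
At every $\tau\ge\sigma$ with $f(x,\tau)\le b$, inequality \eqref{eq:fode} and Lemma~\ref{lem:sublevel}(3) give
\begin{equation}\label{eq:trap}
2\tau\,\p_\tau f(x,\tau)\le\Lambda+1-f(x,\tau).
\end{equation}
In particular $\p_\tau f<0$ whenever $f=b$, so $f(x,\cdot)$ never exceeds $b$ on $[\sigma,\infty)$. Thus \eqref{eq:trap} holds for all $\tau\ge\sigma$. It says that $\sqrt\tau\,(f-\Lambda-1)$ is nonincreasing, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:open}}]
For $\tau\ge\tau_a$, let $\Omega_\tau:=\{f(\cdot,\tau)<a\}$. Proposition~\ref{prop:trap} with $b=a$ shows that
\begin{equation}\label{eq:nested}
\{f(\cdot,\sigma)\le a\}\subset\Omega_\tau\qquad\text{for }\tau_a\le\sigma<\tau.
\end{equation}
Let $U:=\bigcup_{\tau\ge\tau_a}\Omega_\tau$, which is an open set.

\begin{trivlist}\item\textbf{Claim.} $U=M\setminus E$.\end{trivlist}
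If $x\in U$, then $f(x,\tau)<a$ for all large $\tau$. Lemma~\ref{lem:sublevel}(3) gives $\tau R(x,\tau)\le\Lambda+1$ for such $\tau$, so $x\notin E$.

Now let $x\notin U$. If $f(x,\sigma)\le b$ for some $b\ge a$ and $\sigma\ge\tau_b$, then Proposition~\ref{prop:trap} would give $f(x,\tau)<a$ for large $\tau$, which is impossible. Hence $\ell(x,\tau)\ge f(x,\tau)\to\infty$. By \eqref{eq:ellavg}, $I(x,\tau)/\log\tau\to\infty$, and so $x\in E$.

This proves the claim, and also part (2). It follows that $E$ is closed. By Theorem~\ref{thm:ae}, it has measure zero.

\medskip
(1) Let $x\in U$. The curvature bound follows from Lemma~\ref{lem:sublevel}(3). Given $\tau_i\to\infty$, pass to a subsequence along which \eqref{eq:tangent} holds. By Lemma~\ref{lem:sublevel}(2), a further subsequence of $\psi_i^{-1}(x)$ converges to a point $y\in S$. Then $(M,\tau_i^{-1}g(\tau_it),x)$ converges smoothly to $(S,h(t),y)$.

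\medskip
(3) We first show that $U$ is diffeomorphic to $\Omega_\sigma$ for every $\sigma\ge\tau_a$. Consider
$$Z:=\{(x,\tau)\in M\times[\sigma,\infty):\ f(x,\tau)=a\}.$$
By Lemma~\ref{lem:sublevel}(3) and \eqref{eq:trap}, we have $\nabla f\ne0$ and $\p_\tau f<0$ on $Z$.

Since $\nabla f\neq0$, the projection $Z\to[\sigma,\infty)$ is a submersion. It is proper by \eqref{eq:nested} and Lemma~\ref{lem:sublevel}(1). By Ehresmann's theorem, $Z$ is diffeomorphic to $\p\Omega_\sigma\times[\sigma,\infty)$.

Since $\p_\tau f\ne0$, the projection $Z\to M$ is a local diffeomorphism. By \eqref{eq:nested} it is injective, and its image is $U\setminus\Omega_\sigma$. Thus $U$ is obtained from the compact manifold $\overline{\Omega}_\sigma$ by attaching an open collar to its (possibly empty) boundary. Hence $U$ is diffeomorphic to $\Omega_\sigma$.

Finally, let $(S,h,\varphi)$ be a tangent flow, obtained along $\tau_i$. By \eqref{eq:phi}, the proper function $\varphi$ has no critical points in $\{\varphi\ge a\}$. So $S$ is diffeomorphic to $\{\varphi<a\}$. By Lemma~\ref{lem:sublevel}(2) and the smooth convergence $f(\psi_i(\cdot),\tau_i)\to\varphi$, the set $\{\varphi<a\}$ is diffeomorphic to $\Omega_{\tau_i}$ for large $i$. This completes the proof.
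\end{proof}

\section{Applications to \texorpdfstring{$\kappa$}{kappa}-solutions and steady solitons}\label{sec:applications}
It remains to check our assumptions in the two cases of interest.

\begin{proof}[Proof of Corollary \textup{\ref{cor:kappa}}]
A $\kappa$-solution satisfies (\ref{A3}) by Hamilton's Harnack inequality \cite{Ham93}. Its Nash entropy is bounded \cite[Theorem~1.13]{MZ21}, and its tangent flows at infinity are Perelman's asymptotic shrinkers \cite[Theorem~1.3]{CMZ25a}. These are smooth and nonflat, and they have nonnegative curvature operator \cite[\S11.2]{Per02}.

Such a shrinker is covered by the product of a Euclidean space with a compact shrinker \cite{MW17}. A compact shrinker with nonnegative curvature operator is Einstein, by the holonomy classification together with \cite{BW08,CT06}. Hence every tangent flow has constant scalar curvature $m/2$ at time $-1$, for an integer $m$ with $2\le m\le n$. In particular, (\ref{A4}) holds with $\Lambda=n/2$.

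Theorems~\ref{thm:codim3} and \ref{thm:open} now give everything except the last limit. Let $x\notin E$. By Theorem~\ref{thm:open}(1), the continuous function $\tau R(x,\tau)$ is bounded, and its limit points as $\tau\to\infty$ lie in $\frac12\mathbb Z$. So it converges. The limit is the scalar curvature of any tangent flow at time $-1$, and therefore does not depend on $x$.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:steady}}]
Consider the flow $g(t)=\Phi_t^*g$, so that $R(x,\tau)=R_g(\Phi_{-\tau}(x))$. The quantity $R+|\nabla F|^2$ is constant \cite{Ham95}, so $R$ is bounded. Since the sectional curvature is nonnegative, the full curvature is bounded as well. Thus (\ref{A1}) and (\ref{A2}) hold, and $R>0$ by the strong maximum principle.

The identity $\nabla R=2\Ric(\nabla F)$ gives
$$\p_tR+2\langle\nabla R,V\rangle+2\Ric(V,V)=2\Ric(\nabla F+V,\nabla F+V)\ge0.$$
So (\ref{A3}) holds when $n\ge3$ and the soliton is $\kappa$-noncollapsed. The dimension bounds follow from Theorems~\ref{thm:dim} and \ref{thm:codim3}.

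For fixed $s$, the difference $I(\Phi_s(x),\tau)-I(x,\tau)$ is bounded in $\tau$. Hence $E$ is a union of integral curves. Finally, taking $V=0$ above shows that $R(x,\cdot)$ is nonincreasing. For $x\notin E$ and $\tau\ge e$, we conclude that
$$\tau R(x,\tau)\le I(x,\tau)\le C(x)\log\tau.\qedhere$$
\end{proof}

\appendix
\section{An auxiliary estimate}
Here we prove the estimate used in Lemma~\ref{lem:step}. It says that the identity map between two time slices is almost linear at small scales. The error grows only linearly in the elapsed time, and no lower bound on the injectivity radius is needed.

\begin{lemma}\label{lem:linear}
Suppose that $\Ric\ge0$ and $|\Rm|+|\nabla\Ric|\le K$ on $M\times(-\infty,0]$. There are $r_0\in(0,1)$ and $C$, depending only on $n$ and $K$, with the following property. Let $\tau\ge1$, $0\le s\le s'\le\tau$ and $y\in M$. Let $\exp$ be the exponential map of $g_{s'}$ at $y$. If $v,w\in T_yM$ have $g_{s'}$-length at most $r\le r_0$, then
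$$d_s(\exp v,\exp w)\le|v-w|_{g_s}+C\tau r^2.$$
\end{lemma}
\begin{proof}
Let $\nabla^\sigma$ be the Levi-Civita connection of $g_\sigma$, and set
$$D:=\nabla^{s'}-\nabla^s=\int_s^{s'}\p_\sigma\nabla^\sigma\,d\sigma.$$
The variation formula for the connection gives $|(\p_\sigma\nabla^\sigma)(X,Y)|_{g_\sigma}\le3K|X|_{g_\sigma}|Y|_{g_\sigma}$. Since $g_s\le g_\sigma\le g_{s'}$ for $\sigma\in[s,s']$, it follows that
$$|D(X,Y)|_{g_s}\le3K\tau\,|X|_{g_{s'}}|Y|_{g_{s'}}.$$

Let $\xi,\eta\in T_yM$ with $|\xi|_{g_{s'}}\le r$. Let $W$ be the $g_{s'}$-parallel field along $\gamma(u)=\exp(u\xi)$, $u\in[0,1]$, with $W(0)=\eta$. Then $\nabla^s_{\gamma'}W=-D(\gamma',W)$, and so
$$|W(1)|_{g_s}\le|\eta|_{g_s}+3K\tau r\,|\eta|_{g_{s'}}.$$
For $r\le r_0$, the Jacobi equation of $g_{s'}$ gives
$$|d\exp_\xi(\eta)-W(1)|_{g_{s'}}\le Cr^2|\eta|_{g_{s'}}.$$
Using $g_s\le g_{s'}$ once more, we obtain
$$|d\exp_\xi(\eta)|_{g_s}\le|\eta|_{g_s}+C\tau r\,|\eta|_{g_{s'}}.$$
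Take $\eta=w-v$, so that $|\eta|_{g_{s'}}\le2r$, and integrate as $\xi$ runs over the segment from $v$ to $w$. This bounds the $g_s$-length of a curve from $\exp v$ to $\exp w$, and proves the lemma.
\end{proof}

\end{document}
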